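\documentclass[10pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\Nv}{\mathsf N}
\newcommand{\nn}{\mathbf n}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Op}{Op}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The exact constant in the nontrapping resolvent estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R(k)$ be the outgoing Dirichlet resolvent outside a nontrapping obstacle in a manifold with Euclidean ends. We prove that $k\|\chi R(k)\chi\|_{L^2\to L^2}$ tends to $\pi^{-1}\sup_\gamma\int_\gamma\chi^2$, the supremum being over rays, whenever rays do not branch. In particular, the upper bound of Galkowski, Spence and Wunsch is optimal in the presence of a boundary. The upper bound holds even if rays branch. We need only a $C^1$ metric and a $C^1$ boundary whose normal has modulus of continuity $o(1/\log\log(1/\delta))$, with no condition on tangencies. For every $\alpha<1$ we give a $C^{1,\alpha}$ metric, with branching rays, for which the formula fails.
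\end{abstract}
\maketitle

\section{Introduction}

Let $(M,g)$ be a manifold of dimension $n\ge2$ with Euclidean ends, let $\Omega\subset M$ be a compact obstacle with boundary $\Gamma$, and suppose that $X=M\setminus\Omega$ is connected. Write $P$ for the Dirichlet realization of $-\Delta_g$ on $X$ and $R(k)=(P-k^2-i0)^{-1}$. For smooth nontrapping geometries, $\|\chi R(k)\chi\|_{L^2\to L^2}\le C/k$ at high frequency. Galkowski, Spence and Wunsch \cite{GSW} showed that, for $0\le\chi\le1$ supported inside a large ball, $C$ can be taken to be $1/\pi$ times the length of the longest ray in that ball. They assumed that $g\in C^{1,1}$, that $\Gamma$ is smooth, that $g$ is smooth near $\Gamma$, and that no geodesic has contact of infinite order with $\Gamma$. They proved a corresponding lower bound when $g$ is smooth and there is no obstacle. Here we find the limit of $k\|\chi R(k)\chi\|$ for every cutoff, with an obstacle present, and under much weaker regularity assumptions.

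Throughout, $g\in C^1$ and $\Gamma$ is a possibly empty $C^1$ hypersurface. We assume that its tangent planes, read in a finite smooth atlas, have a modulus of continuity $\omega$ with
\begin{equation}\label{e:mod}
\omega(\delta)\log\log(1/\delta)\to0\qquad\text{as }\delta\to0.
\end{equation}
This includes all $C^{1,\alpha}$ boundaries with $\alpha>0$, and all $C^{1,\mathrm{Dini}}$ boundaries.

Such a boundary need not have curvature, so we describe rays without reference to it. Let $p=|\xi|_g^2-1$, and let $H=\frac12H_p$ be the (continuous) geodesic vector field. For $x\in\Gamma$ let $\nn(x)$ be the unit conormal pointing into $X$, and put $\Nv=\nn(x)\cdot\partial_\xi$. Set
\[
\Sigma=\{(x,\xi):x\in\overline X,\ |\xi|_g=1\},\qquad \D=\{(x,\xi):x\in\Gamma,\ |\xi|_g\le1\}.
\]
A \emph{ray} is a locally Lipschitz curve $\gamma$ in $\Sigma\cup\D$ such that, for almost every $s$,
\begin{equation}\label{e:ray}
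\gamma'(s)=\lambda(s)H+(1-\lambda(s))\Nv,\qquad 0\le\lambda\le1,\quad \lambda=1\text{ off }\D,\quad\lambda=0\text{ off }\Sigma .
\end{equation}
Arc length in $M$ is $dt=\lambda\,ds$. Thus a ray is the path of a particle of unit speed on which the obstacle can act only by pushing along the normal. A reflection appears as a chord of the ball $|\xi|_g\le1$. In the smooth case rays are generalized bicharacteristics in the sense of Melrose and Sj\"ostrand (Lemma~\ref{l:MS}).

We call the geometry \emph{nontrapping} if no ray defined on $[0,\infty)$ stays in a compact set. Every \emph{complete} ray, that is, every ray defined on $\R$, then begins with an incoming Euclidean half-line and ends with an outgoing one. For real $\chi\in C_c(M)$ define
\[
\ell_+(\chi)=\sup_\beta\ \sup_{\gamma\supset\beta}\int_\gamma\chi^2\,dt,\qquad
\ell_-(\chi)=\sup_\beta\ \inf_{\gamma\supset\beta}\int_\gamma\chi^2\,dt,
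\]
where $\beta$ runs over incoming half-lines and $\gamma$ over complete rays beginning with $\beta$. We say that \emph{rays do not branch} if each $\beta$ has just one such continuation.

\begin{theorem}\label{t:main}
Suppose that $g\in C^1$, that $\Gamma$ satisfies \eqref{e:mod}, and that the geometry is nontrapping. Then for every real $\chi\in C_c(M)$,
\begin{equation}\label{e:main}
\frac{\ell_-(\chi)}\pi\le\liminf_{k\to\infty}k\|\chi R(k)\chi\|_{L^2\to L^2}\le\limsup_{k\to\infty}k\|\chi R(k)\chi\|_{L^2\to L^2}\le\frac{\ell_+(\chi)}\pi<\infty .
\end{equation}
In particular, if rays do not branch, then
\begin{equation}\label{e:limit}
\lim_{k\to\infty}k\|\chi R(k)\chi\|_{L^2\to L^2}=\frac1\pi\sup_\gamma\int_\gamma\chi^2\,dt .
\end{equation}
\end{theorem}

Let $r$ be the radial function of $M$, with $M$ Euclidean in $\{r\ge R_1\}$ and $\Omega\subset\{r<R_1\}$, and write $B_R=\{r\le R\}$.

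\begin{corollary}\label{c:ball}
Under the hypotheses of Theorem~\ref{t:main}, suppose that rays do not branch. This is the case under the hypotheses of \cite[Theorem 1]{GSW} recalled above. For $R>R_1$ let $L_R$ be the length of the longest ray in $B_R$. Then
\[
\lim_{k\to\infty}k\|1_{B_R}R(k)1_{B_R}\|_{L^2\to L^2}=L_R/\pi .
\]
\end{corollary}

For example, outside a Euclidean ball of radius $a$ centered at the origin, the limit is $\frac2\pi\sqrt{R^2-a^2}$. The flow in \cite{GSW} has speed $2$, which is why the constant is written there as $2L/\pi$.

One would like \eqref{e:limit} to hold with no assumption on branching. Without an obstacle it does so for $g\in C^{1,1}$, and this regularity is sharp on the H\"older scale.

\begin{theorem}\label{t:example}
For each $\alpha\in(0,1)$ there is a nontrapping $C^{1,\alpha}$ metric on $\R^2$, Euclidean outside a compact set, and there are $\chi_\delta\in C_c^\infty(\R^2;[0,1])$, $0<\delta<1$, such that, with $\Omega=\emptyset$,
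\[
\ell_+(\chi_\delta)\ge1,\qquad\lim_{\delta\to0}\limsup_{k\to\infty}k\|\chi_\delta R(k)\chi_\delta\|_{L^2\to L^2}=0 .
\]
\end{theorem}

Two questions remain. For a smooth obstacle at which rays branch, which requires contact of infinite order, we prove \eqref{e:main} but do not decide whether \eqref{e:limit} holds. We also do not know whether \eqref{e:mod} can be dropped for $C^1$ boundaries.

\subsection{More general operators, Sobolev norms and uniformity}

From now on $P$ denotes, more generally, the Dirichlet operator on $L^2(X,\varrho)$ with quadratic form $\int_X|du|_g^2\varrho$. Here $\varrho$ is a positive $C^1$ density, equal to the Euclidean one in $\{r\ge R_1\}$. This covers the equation $\nabla\cdot(A\nabla u)+k^2\nu u=-f$ that motivates \cite{GSW}. Theorem~\ref{t:main} and Corollary~\ref{c:ball} are proved for these operators. As in \cite{GSW}, put $\|u\|_{H^s}=\|(P+k^2)^{s/2}u\|_{L^2}$.

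\begin{theorem}\label{t:sob}
Under the hypotheses of Theorem~\ref{t:main}, let $\chi\in C_c^\infty(M;\R)$ and $0\le s\le2$. Then, as $k\to\infty$,
\begin{equation}\label{e:sob}
k^{1-s}\|\chi R(k)\chi\|_{L^2\to H^s}=2^{s/2}k\|\chi R(k)\chi\|_{L^2\to L^2}+O(k^{-1}).
\end{equation}
Moreover, for each $\eta>0$ there are $k_0$ and a $C^1$ neighborhood of $(g,\varrho)$ with the following property. For every pair in the neighborhood that is Euclidean in $\{r\ge R_1\}$, and every $k>k_0$, the left side of \eqref{e:sob} is at most $2^{s/2}(\ell_+(\chi)+\eta)/\pi$, with $\ell_+$ computed for $g$.
\end{theorem}

\subsection{Earlier work and the method of proof}

The closest result is that of \cite{GSW}. From that paper we take the use of joint defect measures, which builds on Burq's proof of the nontrapping estimate \cite{Bu}, and the observation that $2/\pi$ is the norm of the Volterra operator. A quantitative bound in terms of a multi-valued flow is proposed there as a problem; Theorems~\ref{t:main} and~\ref{t:example} address it.

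The transport equation for defect measures at a boundary is due to G\'erard and Leichtnam \cite{GL}, for convex $C^{1,1}$ domains. Burq, Dehman and Le Rousseau \cite{BDL1,BDL2} derive it for $C^1$ metrics and $C^2$ boundaries, and show that the support of the measure is a union of possibly branching generalized bicharacteristics. To our knowledge, nontrapping estimates for general obstacles were not available below $C^2$. Rougher obstacles have been treated under special geometric assumptions, such as star-shapedness \cite{CM,GPS} or conic singularities \cite{BW}.

Our proof does not transport measures along rays. Its main step (Proposition~\ref{p:bdry}) is a one-sided inequality for symbols that increase in the direction $\Nv$. To prove it we do not flatten $\Gamma$. We recover the solution from its normal derivative after applying a tangential Fourier multiplier that is analytic in a cone. Analytic multipliers have a similar role in unique continuation \cite{Ta}. The geometry enters through escape functions, as in \cite{MRS}, and we construct these by the method used for converse Lyapunov theorems and time functions \cite{CLS,FS}. For the lower bound we add an absorbing potential $\sigma\chi^2$ and recover the Volterra operator from the rate of absorption. This argument is modeled on Liv\v sic's characteristic function \cite{Br}. It requires no quasimode near $\Gamma$.

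\section{Manifolds with Euclidean ends and their rays}

We use the definition in \cite[\S2]{GSW}: $M$ is a smooth manifold, $r\in C^\infty(M)$ has compact sublevel sets, and $\{r\ge R_1\}$ is a finite union of copies of $\{x\in\R^n:|x|\ge R_1\}$, on which $r=|x|$. Put $h=1/k$ and $\|u\|_{H^1_h}^2=\|u\|^2+\|h\,du\|^2$. Unmarked norms are $L^2$ norms, and inner products are linear in the first entry.

\subsection{The outgoing resolvent}

The operator $P$ is a black box Hamiltonian \cite[Chapter 4]{DZ}. By Rellich's theorem and unique continuation for Lipschitz coefficients, $R(k):L^2_{\rm comp}\to H^1_{\rm loc}$ exists for all $k>0$, and $\Im\ip{R(k)F}F\ge0$. It is convenient to use
\[
\mathcal R=2kR(k),\qquad T=\chi\mathcal R\chi ,
\]
so that $u=\mathcal RF$ solves $(h^2P-1)u=2hF$. Suppose that $\supp F\subset B_R$ with $R>R_1$. On each end, $u$ is given by the free outgoing resolvent. This has two standard consequences, which do not involve the geometry in $B_{R_1}$; see \cite[\S3.1]{GSW} and \cite[Proposition 3.5]{Bu}.
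\begin{itemize}
\item[(O1)] For every $R'$, $\|u\|_{H^1_h(B_{R'})}\le C(\|u\|_{L^2(B_{R+1})}+\|F\|)$.
\item[(O2)] If the right side is bounded as $h\to0$ and $(x,\xi)$, with $r(x)>R$, lies in the support of a defect measure of $u$, then the backward half-line from $(x,\xi)$ meets $B_R$. In particular $Hr>0$ at $(x,\xi)$.
\end{itemize}

\subsection{Rays}

Embed $T^*M$ smoothly and properly in some $\R^{n'}$. Then \eqref{e:ray} is a differential inclusion on the closed set $\Sigma\cup\D$, with upper semicontinuous, compact and convex right side.

At every point one of the allowed velocities belongs to the contingent cone of $\Sigma\cup\D$. Indeed $\Nv$ does so at points of $\D$ where $|\xi|_g<1$ or $\ip\xi\nn_g<0$. At all other points $H$ does so, since $Hp=0$ and $\Gamma$ is $C^1$. By the viability theorem \cite[\S4.2, Theorem 1]{AC}, a ray issues from every point. Rays are reversible under $(s,\xi)\mapsto(-s,-\xi)$. Hence \emph{every ray on a compact interval extends to a complete ray}.

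Let $Y$ be a smooth compactly supported vector field with $\nn(Y)\ge1$ on $\Gamma$. Along a ray, $\frac d{ds}\xi(Y)\ge(1-\lambda)-C\lambda$. So a ray defined on $[0,\infty)$ has infinite length, and nontrapping has its usual meaning.

\begin{lemma}\label{l:MS}
Suppose that $\Gamma$ is smooth and $g$ is smooth near $\Gamma$. Then, near $\Gamma$, every ray parametrized by $t$ is a generalized bicharacteristic of $p/2$ in the sense of \cite[Definition 24.3.7]{Ho}. If also $g\in C^{1,1}$ and there is no contact of infinite order, the two notions coincide and rays do not branch.
\end{lemma}

\begin{proof}
In normal coordinates with $X=\{y>0\}$ we have $p=\eta^2-\Pi(y,x',\xi')$ and $\Nv=\partial_\eta$. The variables $x',\xi'$ obey Hamilton's equations. With $f=\frac12\partial_y\Pi$,
\[
\dot y=\eta,\qquad\eta^2=\Pi,\qquad\dot\Pi=2f\eta,
\]
and $d\eta-f\,dt$ is a nonnegative measure carried by $\{y=0\}$. Suppose that $y(t_0)=0$.

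If $\Pi(t_0)>0$, then near $t_0$ the sign of $\eta$ can change only from negative to positive. Since $y\ge0$ it changes at $t_0$, and we have an isolated specular reflection. If $\Pi(t_0)=0$ and $f(t_0)>0$, then $\eta$ is strictly increasing near $t_0$ and tends to $0$ at $t_0$. Hence $y>0$ for nearby $t\ne t_0$, and the ray is an integral curve of $H$ there. If $\Pi(t_0)=0$ and $f(t_0)\le0$, put $e=\Pi-2f(t_0)y\ge\eta^2$. Then $|\dot e|\le2|f-f(t_0)|\sqrt e$, so $\eta=o(|t-t_0|)$. Thus the derivative of the ray at $t_0$ is the gliding vector field. These are the conditions in the definition.

Under the additional hypotheses a generalized bicharacteristic is determined by any one of its points \cite[Corollary 24.3.10]{Ho}. Since a complete ray passes through each point, the last assertion follows.
\end{proof}

\subsection{Escape functions}

Assume nontrapping, and let $Z_R$ be the part of $\Sigma\cup\D$ lying over $B_R$.

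\begin{lemma}\label{l:escape}
Let $R\ge R_1$, let $w\in C(M;\R)$, and let $\Psi\in C(Z_R;\R)$. For $z\in Z_R$ put
\[
V(z)=\sup\Big\{\int_\gamma w\,dt+\Psi(\gamma(S)):\ S\ge0,\ \gamma:[0,S]\to Z_R\text{ a ray},\ \gamma(0)=z\Big\}.
\]
Then $V$ is bounded. For every nonempty compact $Z_0\subset Z_R$ and every $\eta>0$ there is a real $\Theta\in C^\infty(T^*M)$ with
\[
H\Theta<-w\text{ on }\Sigma\cap Z_R,\qquad\Nv\Theta<0\text{ on }\D,\qquad\Theta\ge\Psi\text{ on }Z_R,\qquad\sup_{Z_0}\Theta\le\sup_{Z_0}V+\eta .
\]
\end{lemma}

\begin{proof}
We work in $\R^{n'}$, and extend $\Psi$ to a bounded continuous function there. Consider the compact set
\[
\mathcal K=\{(z,H(z),w(z)):z\in\Sigma\cap Z_R\}\cup\{(z,\Nv(z),0):z\in\D\}.
\]
A \emph{$\delta$-path} consists of a continuous piecewise affine $z:[0,S]\to\R^{n'}$ and a piecewise constant $c:[0,S]\to\R$, such that $(z,z',c)$ is at distance less than $\delta$ from $\mathcal K$ on each closed piece. Paths with $S=0$ are allowed at every point.

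Take $\delta_j$-paths with $\delta_j\to0$ and $S_j\to S\in(0,\infty]$. Along a subsequence, $z_j\to\gamma$ locally uniformly and $(z_j',c_j)\to(\gamma',c)$ weakly. Averaging over short intervals shows that, for almost every $s$, the pair $(\gamma'(s),c(s))$ is in the convex hull of the fiber of $\mathcal K$ over $\gamma(s)$. Hence $\gamma$ is a ray in $Z_R$, and $c=\lambda w$. By nontrapping $S<\infty$. So the durations of $\delta$-paths are uniformly bounded for small $\delta$.

Let $V_\delta(z)$ be the supremum of $\int_0^Sc\,ds+\Psi(z(S))$ over $\delta$-paths starting at $z$. For small $\delta$ this function is bounded, and $V_\delta\ge\Psi$. It is lower semicontinuous, because a small translate of a $\delta$-path is a $\delta$-path. The compactness just proved gives
\begin{equation}\label{e:Vd}
\limsup_{\delta\to0}\ \sup\{V_\delta(z):\operatorname{dist}(z,Z_0)\le\delta\}\le\sup_{Z_0}V .
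\end{equation}
Let $(z,v,c)\in\mathcal K$, $|y|\le\delta/4$ and $0<s|v|<\delta/4$. Placing a segment in front of a $\delta$-path, we find
\[
V_\delta(z+y)\ge s(c+\delta/2)+V_\delta(z+y+sv).
\]
Let $\Theta$ be $\eta/2$ plus the convolution of $V_\delta$ with a smooth probability density supported in $|y|\le\delta/4$. Then $v\cdot\nabla\Theta(z)\le-c-\delta/2$ on $\mathcal K$, which gives the first two inequalities. For small $\delta$ the other two follow from $V_\delta\ge\Psi$ and \eqref{e:Vd}. Finally, the first two inequalities imply $\int_\gamma w\,dt\le\Theta(\gamma(0))-\Theta(\gamma(S))$, so $V$ is bounded.
\end{proof}

\section{Defect measures}\label{s:measures}

In this section and the next, $u$ and $F$ are sequences indexed by $h\to0$ and bounded in $L^2_{\rm loc}(\overline X)$. We assume that $u\in H^1_{\rm loc}(\overline X)$ and
\[
(h^2P-1)u=2hF\text{ in }X,\qquad u|_\Gamma=0 .
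\]
Both are extended by zero to $M$. The coefficients of $P$ may depend on $h$, provided that they converge in $C^1$ to $(g,\varrho)$. Integration by parts shows that $u$ is locally bounded in $H^1_h$.

Along a subsequence there are a nonnegative measure $\mu$ and a complex measure $\mu^j$ such that
\[
\ip{\Op_h(a)u}u\to\mu(a),\qquad\ip F{\Op_h(a)u}\to\mu^j(a),\qquad a\in C_c^\infty(T^*M;\R);
\]
see \cite[Chapter 5]{Zw} and \cite[\S3.1]{GSW}. The $H^1_h$ bound gives $\|\chi u\|^2\to\mu(\chi^2)$. If $F=\chi f$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{e:CS}
|\mu^j(a)|\le\mu(\chi^2a^2)^{1/2}\limsup\|f\| .
\end{equation}

In a coordinate chart we use Lebesgue measure and the symmetric operator
\[
L=\varrho(h^2P-1)=\sum hD_ic^{ij}hD_j-\varrho,\qquad c^{ij}=\varrho g^{ij},
\]
whose symbol is $\tilde p=\varrho p$. We consider charts in which $X=\{x_n>\varphi(x')\}$. Let $U=\tilde\theta u$, where $\tilde\theta$ is a smooth cutoff supported in the chart. Then $LU=2h\varrho F_U$ in $X$, where $F_U$ is bounded in $L^2$ and equals $F$ on the interior of $\{\tilde\theta=1\}$. Write $b\delta_\Gamma$ for the measure $b(x')\,dx'$ on the graph of $\varphi$. The following is the Rellich--Ne\v cas estimate.

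\begin{lemma}\label{l:rellich}
As distributions on $\R^n$,
\begin{equation}\label{e:jump}
LU=2h\varrho F_U+h\,b\delta_\Gamma,\qquad\|b\|_{L^2(\R^{n-1})}\le C(\|U\|_{H^1_h}+\|F_U\|).
\end{equation}
\end{lemma}

\begin{proof}
Extend $\varphi$ and the coefficients to Lipschitz functions on the whole space, keeping ellipticity. If $\varphi$ is smooth, then $U\in H^2(X)$ and $|b|=c(e,e)|h\partial_nU|$, where $e=(-\nabla\varphi,1)$. Integration by parts in $2\Re\int_XLU\,\overline{\partial_nU}$ gives
\[
\int_\Gamma c(e,e)|h\partial_nU|^2dx'\le C\big(\|U\|^2_{H^1_h}+\|F_U\|\|U\|_{H^1_h}\big),
\]
with $C$ depending only on the ellipticity and Lipschitz bounds.

In general choose smooth $\varphi_j\downarrow\varphi$ with uniformly bounded gradients, and put $X_j=\{x_n>\varphi_j\}$. Let $U_j$ be the orthogonal projection of $U$ onto $H^1_0(X_j)$ for the inner product defined by $L+2\varrho$. For fixed $h$ we have $U_j\to U$ in $H^1$, and $LU_j=2h\varrho F_U+2\varrho(U-U_j)$ in $X_j$. Apply the smooth case to $U_j$ and take a weak limit of the densities $b_j$.
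\end{proof}

Up to a bounded factor, $b$ is $\tilde\theta$ times the normal derivative $h\partial_\nn u$. Using a fixed finite cover, we see that the latter is bounded in $L^2(\Gamma)$. By the trace inequality and \eqref{e:jump}, $\|LU\|_{H^{-1}_h}=O(h^{1/2})$. It follows that $p\mu=0$, so $\mu$ and $\mu^j$ are supported in $\Sigma$. We may therefore define
\[
\B(a)=2\Im\mu^j(a)-\mu(Ha)
\]
for every real $a\in C^1(T^*M)$ with compact support in $x$. If that support lies in a fixed compact set, then
\begin{equation}\label{e:cont}
|\B(a)|\le C\sup_\Sigma(|a|+|da|).
\end{equation}

\begin{lemma}\label{l:comm}
Let $a$ be real, smooth and Schwartz in $\xi$, with compact $x$-support in the interior of $\{\tilde\theta=1\}$, and let $A=a(x,hD)$. Then
\[
\B(a)=\lim_{h\to0}\Im\ip{AU}{b\delta_\Gamma}.
\]
Also, $\B(a)=0$ for every smooth $a$ whose $x$-support is compact and disjoint from $\Gamma$.
\end{lemma}

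\begin{proof}
We have $AU(x)=\int\check a(x,z)U(x-hz)\,dz$, where $\check a$ is the inverse Fourier transform of $a$ in $\xi$. For $c\in C^1$, Taylor's formula and Schur's test give
\[
\tfrac ih[c,A]=-(\partial_xc\cdot\partial_\xi a)(x,hD)+o(1)_{L^2\to L^2},
\]
uniformly for $c$ in a compact subset of $C^1$. Also $\frac ih[hD_j,A]=(\partial_{x_j}a)(x,hD)$. Expand $[L,A]$ by the Leibniz rule and use the $H^1_h$ bound. Since $H_{\tilde p}=2\varrho H$ on $\Sigma$, and $\mu$ incorporates the density $\varrho$, we obtain $\frac ih\ip{[L,A]U}U\to2\mu(Ha)$.

On the other hand $\|(A-A^*)U\|_{H^1_h}=O(h)$, and hence
\[
\tfrac ih\ip{[L,A]U}U=-\tfrac2h\Im\ip{AU}{LU}+O(h^{1/2})
=4\Im\ip{\varrho F}{AU}-2\Im\ip{AU}{b\delta_\Gamma}+O(h^{1/2}).
\]
This proves the first claim. In a chart disjoint from $\Gamma$ the same computation has no boundary term, and a partition of unity gives the second claim.
\end{proof}

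\section{The boundary inequality}

This section is devoted to the following result, which is the only place where \eqref{e:mod} is used.

\begin{proposition}\label{p:bdry}
Let $a\in C^\infty(T^*M;\R)$ have compact support in $x$. If $\Nv a>0$ on $\D$, then $\B(a)\ge0$.
\end{proposition}

For $a$ linear in $\xi$ this is the usual sign in Rellich's identity. For general $a$ we shall express $AU|_\Gamma$ in terms of $b$ by solving a Cauchy problem in $x_n$. That problem is ill posed, but a suitable tangential multiplier makes it well posed.

\subsection{An analytic cutoff}

\begin{lemma}\label{l:cutoff}
Fix $0<\kappa<1/3$. For $0<\eps\le1/10$ there is an entire function $m$ on $\C^{n-1}$, whose restriction to $\R^{n-1}$ is Schwartz and takes values in $[0,1]$, with the following properties. The constants do not depend on $\eps$.
\begin{enumerate}
\item[(i)] $|1-m|+|\nabla m|\le C\exp(-e^{\kappa/(7\eps)})$ for real $\xi'$ with $|\xi'|^2\le1+\kappa$.
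\item[(ii)] $m(\xi')\le\exp\big((1+3\kappa-|\xi'|^2)/(7\eps)\big)$ for all real $\xi'$.
\item[(iii)] Suppose that $z\in\R^n$ satisfies $|z_n|\le1+\eps|z'|/16$, and that $E$ is an entire function with $|E(\xi')|\le e^{4(1+|z_n|)(1+|\xi'|)}$. Then for every $N$,
\[
\Big|\int_{\R^{n-1}}e^{iz'\cdot\xi'}m(\xi')E(\xi')\,d\xi'\Big|\le C_N\jp z^{-N}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take a probability density $\rho\in C_c^\infty((1+2\kappa,1+3\kappa))$ and set
\[
m(\xi')=\int\rho(s)\,\vartheta\Big(\frac{s-\xi'\cdot\xi'}{7\eps}\Big)ds,\qquad\vartheta(w)=1-\exp(-e^w).
\]
When differentiating $m$ we move the derivatives from $\vartheta$ onto $\rho$, so that no power of $1/\eps$ appears. With this convention (i) and (ii) are immediate.

Let $\xi'=\eta+i\eta'$ with $|\eta'|\le\eps\jp\eta$, and put $w=(s-\xi'\cdot\xi')/(7\eps)$ with $s\in\supp\rho$. If $|\eta|^2\le3$, then $|\Im w|\le1$, so $\Re e^w>0$ and $|\vartheta(w)|\le2$. If $|\eta|^2\ge3$, then $\Re w\le3-|\eta|^2$, so $|\vartheta(w)|\le2e^{3-|\eta|^2}$. In this region we therefore have
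\begin{equation}\label{e:gauss}
|\partial^\beta m(\xi')|\le C_\beta e^{-|\eta|^2/2}.
\end{equation}
For (iii) we may assume $z'\neq0$. Multiply the integral by $\jp{z'}^{2N}$ and integrate by parts. Then deform the contour to $\xi'=\eta+i\eps\jp\eta z'/|z'|$, as Stokes' theorem and \eqref{e:gauss} permit. On the new contour the Jacobian is bounded and $2+|\xi'|\le4\jp\eta$. By Cauchy's estimates the derivatives of $E$ are bounded there by
\[
Ce^{4(1+|z_n|)(2+|\xi'|)}\le Ce^{(32+\eps|z'|)\jp\eta},
\]
while $|e^{iz'\cdot\xi'}|=e^{-\eps|z'|\jp\eta}$. The integrand is thus $O(e^{32\jp\eta-|\eta|^2/2})$.
\end{proof}

\subsection{Localization}

By \eqref{e:cont} and Weierstrass approximation, it suffices to prove Proposition~\ref{p:bdry} for a symbol $q$ that is polynomial in $\xi$, has smooth compactly supported coefficients, and satisfies $\Nv q>0$ on $\D$.

Around each $x_0\in\Gamma$ take a chart from a fixed finite atlas. Compose it with an affine map so that $x_0=0$, $g^{ij}(0)=\delta^{ij}$, and $\Nv=\partial_{\xi_n}$ at $x_0$. These affine maps and their inverses are uniformly bounded. For $x$ near $0$ and $\xi'\in\C^{n-1}$, the roots $\xi_n^\pm$ of $\tilde p(x,\xi',\cdot)$ satisfy $|\xi_n^\pm|\le2(1+|\xi'|)$. Let $\oint$ denote integration counterclockwise over $|\xi_n|=3(1+|\xi'|)$, and put
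\[
q^\flat(x,\xi')=\frac1{2\pi i}\oint\frac q{\tilde p}\,d\xi_n
=\frac1{c^{nn}}\int_0^1\partial_{\xi_n}q\big(x,\xi',\xi_n^-+t(\xi_n^+-\xi_n^-)\big)\,dt .
\]
This is a real polynomial in $\xi'$. Its degree is bounded, and its coefficients are bounded and equicontinuous in $x$, uniformly in $x_0$. For $x=0$ and $|\xi'|\le1$ it has a uniform positive lower bound, because $\Nv q>0$ on $\D$. Hence there is $\kappa\in(0,1/3)$, independent of $x_0$, such that $q^\flat\ge0$ for $|\xi'|^2\le1+4\kappa$ and $x$ in a ball of fixed radius. Let $m$ be given by Lemma~\ref{l:cutoff} for this $\kappa$. By part (ii), for such $x$,
\begin{equation}\label{e:neg}
m(\xi')q^\flat(x,\xi')\ge-C\eps\qquad\text{for all }\xi'\in\R^{n-1}.
\end{equation}

For small $\delta$ choose
\begin{equation}\label{e:eps}
\eps=\frac{\kappa}{14\log\log(1/\delta)} .
\end{equation}
Take $O(\delta^{1-n})$ smooth functions $0\le\theta_i\le1$ with $\sum\theta_i=1$ near $\Gamma$ and $|d\theta_i|\le C/\delta$. We require that they be supported in balls of radius $\delta$ centered on $\Gamma$, whose doubles have bounded overlap. Let $0\le\tilde\theta_i\le1$ be supported in the doubled ball and equal to $1$ near $\supp\theta_i$. Use the chart described above at the center of each ball. By \eqref{e:mod} and \eqref{e:eps}, for small $\delta$,
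\begin{equation}\label{e:slope}
|\nabla\varphi|\le\eps/16
\end{equation}
on a convex set containing the projection of $\supp\tilde\theta_i$.

Let $b_i$ be the density in \eqref{e:jump} for $U=\tilde\theta_iu$. Bounded overlap gives $\sum\|b_i\|^2\le C$, with $C$ independent of $\delta$. For fixed $\delta$ we pass to a subsequence along which each $\|b_i\|$ converges and each $b_i$ has a defect measure. This does not change $\B$.

Finally let $\zeta$ be the Fourier transform of an even probability density in $C_c^\infty((-1,1))$. For $0<\varsigma\le1$ put
\[
a_{i,\varsigma}(x,\xi)=\theta_i(x)\,q(x,\xi)\,m(\xi')\,\zeta(\varsigma\xi_n).
\]

\subsection{The estimate on one patch}

\begin{lemma}\label{l:patch}
There is $C$, independent of $i$ and $\delta$, such that
\[
\liminf_{\varsigma\to0}\B(a_{i,\varsigma})\ge-C\eps\lim_{h\to0}\|b_i\|^2 .
\]
\end{lemma}

\begin{proof}
We drop the index $i$ and write $a=a_{i,\varsigma}$. If the coefficients depend on $h$, so do the kernels below, but all the bounds are uniform in $h$.

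\emph{Step 1: two kernels.} Define
\[
K^\pm(x,z)=(2\pi)^{-n}\int_{\R^{n-1}}\int_{\Im\xi_n=\mp3(1+|\xi'|)}e^{iz\cdot\xi}\frac{a(x,\xi)}{\tilde p(x,\xi)}\,d\xi_n\,d\xi' .
\]
After the factor $e^{iz'\cdot\xi'}m(\xi')$ is removed, the inner integral is entire in $\xi'$, because the contour can be held fixed locally. Since $|\zeta(w)|\le C_N\jp w^{-N}e^{|\Im w|}$, it is $O(e^{4(1+|z_n|)(1+|\xi'|)})$. The same is true after differentiating in $z$, or once in $x$. So $K^\pm$ is smooth in $z$, and Lemma~\ref{l:cutoff}(iii) gives
\begin{equation}\label{e:K}
|K^\pm|+|\nabla_zK^\pm|+|\nabla_xK^\pm|\le C_{N,\delta,\varsigma}\jp z^{-N}\qquad\text{if }|z_n|\le1+\eps|z'|/16 .
\end{equation}
Shifting the $\xi_n$ contour, and using that $a$ and $\tilde p$ are real, we find
\begin{equation}\label{e:Kprop}
\tilde p(x,D_z)K^\pm=\check a,\qquad K^+=0\ \text{ for }z_n<-1,\qquad\overline{K^+(x,-z)}=K^-(x,z).
\end{equation}
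Moreover $K^+-K^-=iJ$, where
\[
J(x,z)=(2\pi)^{1-n}\int e^{iz'\cdot\xi'}m(\xi')E(x,\xi',z_n)\,d\xi',\qquad
E=\frac{\theta(x)}{2\pi i}\oint e^{iz_n\xi_n}\frac{q\,\zeta(\varsigma\xi_n)}{\tilde p}\,d\xi_n .
\]
On the circle, $|\zeta(\varsigma\xi_n)|\le e^{3(1+|\xi'|)}$. Hence Lemma~\ref{l:cutoff}(iii) gives
\begin{equation}\label{e:J}
|\partial_{z_n}J|\le C_N\jp z^{-N}\qquad\text{if }|z_n|\le1+\eps|z'|/16,
\end{equation}
and this time $C_N$ is independent of the patch, of $\delta$ and of $\varsigma$.

\emph{Step 2: the trace of $AU$.} Fix $x\in\Gamma\cap\supp\theta$ and freeze the coefficients at $x$. By \eqref{e:Kprop},
\[
AU(x)=\int K^+(x,z)\,[\tilde p(x,hD)U](x-hz)\,dz,
\]
where the integral is a distributional pairing. If $y=x-hz\in\supp U$, then $y_n\ge\varphi(y')$, so \eqref{e:slope} gives $z_n\le\eps|z'|/16$. Together with the support property in \eqref{e:Kprop}, this shows that \eqref{e:K} applies wherever the integrand is nonzero. In the variable $y$,
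\[
\tilde p(x,hD_y)U=LU+\sum hD_i\big[(c^{ij}(x)-c^{ij}(y))hD_jU\big]-(\varrho(x)-\varrho(y))U,
\]
and the differences of coefficients are $O(h|z|)$. Insert \eqref{e:jump} and move $hD_i$ onto $K^+$. With $y=(y',\varphi(y'))$ in the first term, we get
\[
AU(x)=h^{1-n}\int K^+\Big(x,\frac{x-y}h\Big)b(y')\,dy'+O\Big(h\int\jp z^{-N}W(x-hz)\,dz\Big),
\]
where $W=|F_U|+|U|+|h\nabla U|$. By the Cauchy--Schwarz inequality, the last integral has norm $O(h^{-1/2}\|W\|)$ in $L^2(\Gamma)$. So the error is $O(h^{1/2})$ in $L^2(\Gamma)$.

\emph{Step 3: the imaginary part.} For $x,y\in\Gamma$ put $z=(x-y)/h$, so that $|z_n|\le\eps|z'|/16$. By Step 2 and the symmetry in \eqref{e:Kprop},
\[
\Im\ip{AU}{b\delta_\Gamma}=\frac{h^{1-n}}{2i}\iint\big(K^+(x,z)-K^-(y,z)\big)b(y')\overline{b(x')}\,dy'dx'+O(h^{1/2}).
\]
We apply Schur's test twice. By \eqref{e:K}, replacing $K^-(y,z)$ by $K^-(x,z)$ costs $O(h)$. By \eqref{e:J}, replacing $J(x,z)$ by $J(x,z',0)$ costs at most $C\eps\|b\|^2$. What remains is $\frac12\ip{\Op_h(mE|_{z_n=0})b}b$, with the symbol evaluated at $x=(x',\varphi(x'))$. This symbol is real, continuous in $x'$ and Schwartz in $\xi'$. If $\nu$ is the defect measure of $b$, Lemma~\ref{l:comm} therefore gives
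\[
\B(a)\ge\frac12\int m(\xi')E(x,\xi',0)\,d\nu-C\eps\lim\|b\|^2 .
\]
The measure $\nu$ is nonnegative and has mass at most $\lim\|b\|^2$. As $\varsigma\to0$, the integrand converges uniformly to $\theta mq^\flat$. Now apply \eqref{e:neg}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:bdry}]
By Lemma~\ref{l:comm}, $\B(q)=\sum_i\B(\theta_iq)$. For small $\delta$ we have $|\xi'|^2\le1+\kappa$ on the part of $\Sigma$ over each patch. Also $e^{\kappa/(7\eps)}=\log^2(1/\delta)$ by \eqref{e:eps}. So \eqref{e:cont} and Lemma~\ref{l:cutoff}(i) give
\[
\limsup_{\varsigma\to0}|\B(\theta_iq)-\B(a_{i,\varsigma})|\le C\delta^{-1}e^{-\log^2(1/\delta)}.
\]
Summing over $i$ and using Lemma~\ref{l:patch}, we obtain $\B(q)\ge-C\eps-C\delta^{-n}e^{-\log^2(1/\delta)}$. Let $\delta\to0$.
\end{proof}

\section{Upper bounds}\label{s:upper}

\subsection{The $L^2$ estimate}

Choose $R>R_1$ with $\supp\chi\subset B_R$. Apply Lemma~\ref{l:escape} on $B_{R+2}$ with $w=\chi^2$, $\Psi=0$ and $Z_0=Z_{R+2}$. A complete ray meets this ball in an interval, and every ray on a compact interval extends to a complete one. Hence $\sup V=\ell_+(\chi)$, and this number is finite.

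Fix $\ell>\ell_+(\chi)$ and put $\Lambda=2\ell/\pi$. The lemma provides $\Theta$ with $0\le\Theta<\ell$ on $Z_{R+2}$. Let $G$ be a smooth function equal to $\Lambda\tan(\Theta/\Lambda)$ near $Z_{R+2}$. Then $G\ge0$ on $Z_{R+2}$, $\Nv G<0$ on $\D$, and for some $c>0$,
\begin{equation}\label{e:riccati}
-HG\ge\chi^2+\Lambda^{-2}\chi^2G^2+c\qquad\text{on }\Sigma\cap Z_{R+2}.
\end{equation}
Let $\psi$ be a smooth nonincreasing function of $r$, equal to $1$ on $B_{R+1}$ and supported in $\{r<R+2\}$.

Consider any sequence $u=\mathcal R\chi f$ with $h\to0$, normalized by $\|u\|^2_{L^2(B_{R+1})}+\|f\|^2=1$. By (O1), Section~\ref{s:measures} applies. Pass to a subsequence along which $\mu$ and $\mu^j$ exist and $\|f\|\to\phi$. Proposition~\ref{p:bdry}, applied to $-\psi G$, gives
\[
2\Im\mu^j(\psi G)\le\mu(\psi HG)+\mu(GH\psi)\le\mu(\psi HG),
\]
since $H\psi\le0$ on $\supp\mu$ by (O2). By \eqref{e:riccati} and \eqref{e:CS},
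\[
\mu(\chi^2)+\Lambda^{-2}\mu(\chi^2G^2)+c\mu(\psi)\le2\phi\,\mu(\chi^2G^2)^{1/2}\le\Lambda^{-2}\mu(\chi^2G^2)+\Lambda^2\phi^2 .
\]
Therefore
\[
\mu(\chi^2)+c\mu(\psi)\le\Lambda^2\phi^2 .
\]
The normalization gives $\mu(\psi)+\phi^2\ge1$, so $\phi$ is bounded below by a positive constant. Since the sequence was arbitrary, $\limsup\|T\|\le\Lambda$. Letting $\ell\downarrow\ell_+(\chi)$ proves the upper bound in \eqref{e:main}.

As $\chi$ was arbitrary, this bound and (O1) also show that for all $R,R'$ and all large $k$,
\begin{equation}\label{e:NT}
\|\mathcal RF\|_{H^1_h(B_{R'})}\le C\|F\|\qquad\text{if }\supp F\subset B_R .
\end{equation}

\subsection{Sobolev estimates and uniformity}

\begin{proof}[Proof of Theorem~\ref{t:sob}]
The function $v=\chi R(k)\chi f$ lies in the domain of $P$, and
\[
(P-k^2)v=\chi^2f+[P,\chi]R(k)\chi f .
\]
By \eqref{e:NT}, $\|(P-k^2)v\|\le C\|f\|$. For $0\le s\le2$, the function $t\mapsto(t+k^2)^{s/2}$ has Lipschitz constant at most $k^{s-2}$ on $[0,\infty)$. By the spectral theorem,
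\[
\big\|(P+k^2)^{s/2}v-2^{s/2}k^sv\big\|\le Ck^{s-2}\|f\| ,
\]
which gives \eqref{e:sob}.

If the uniform statement were false, it would fail along a sequence with $k\to\infty$ and coefficients converging to $(g,\varrho)$ in $C^1$. Such sequences are allowed in Section~\ref{s:measures} and in Proposition~\ref{p:bdry}. The proofs of the upper bound and of \eqref{e:sob} therefore apply to them, with the same function $G$. This is a contradiction.
\end{proof}

\section{Lower bounds}

Fix an incoming half-line $\beta$ and numbers
\[
0<\ell<\ell_1<\inf_{\gamma\supset\beta}\int_\gamma\chi^2\,dt .
\]
To prove the lower bound in \eqref{e:main}, it suffices to show that $\liminf\|T\|\ge2\ell/\pi$. As before, $\supp\chi\subset B_R$ and $R>R_1$.

\subsection{An incoming beam}

Choose Euclidean coordinates $(x_1,\bar x)$ on the end containing $\beta$, so that $\beta$ runs along the $x_1$-axis in the positive direction. Take radii $R<R'<R''$ and compact segments
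\[
I_1\subset\{R'<r<R''\},\qquad I_2\subset\{R<r<R'\}
\]
of $\beta$, on which $r$ is strictly decreasing. Let $\theta\in C_c^\infty(\R)$ increase from $0$ to $1$ on $I_1$, decrease from $1$ to $0$ on $I_2$, and be locally constant elsewhere. For $e_0\in C_c^\infty(\R^{n-1})$ with $\|e_0\|=1$, put
\[
e=e^{ix_1/h}h^{-(n-1)/8}e_0(h^{-1/4}\bar x),\qquad q_j=-i\theta'1_{I_j}e .
\]
Then $(h^2P-1)(\theta e)=2h(q_1+q_2)+O_{L^2}(h^{3/2})$. Since $\theta e$ has compact support, \eqref{e:NT} gives
\begin{equation}\label{e:beam}
\theta e=\mathcal R(q_1+q_2)+O_{L^2_{\rm loc}}(h^{1/2}).
\end{equation}

We have $\Im T\ge0$. So for $\Im\sigma>0$ the operator $1-\sigma T$ is invertible, and its inverse has norm at most $|\sigma|/\Im\sigma$. For such $\sigma$, and for $\sigma=0$, define
\[
v_\sigma=(1-\sigma T)^{-1}\chi\mathcal Rq_1,\qquad F_\sigma=q_1+\sigma\chi v_\sigma,\qquad u_\sigma=\mathcal RF_\sigma .
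\]
Then
\begin{equation}\label{e:v}
\chi u_\sigma=v_\sigma,\qquad\sigma Tv_\sigma=v_\sigma-v_0,\qquad\|v_0\|\le C,\qquad\|v_\sigma\|\le C|\sigma|/\Im\sigma .
\end{equation}
By \eqref{e:beam}, $u_\sigma-\theta e=\mathcal R(\sigma\chi v_\sigma-q_2)+o(1)$, and the source here is supported in $B_{R'}$. By (O2), the defect measures of this difference vanish on the lift of $I_1$ to $\Sigma$, which is where $q_1$ concentrates. Hence, for real $a\in C_c^\infty(T^*M)$,
\begin{equation}\label{e:inject}
\ip{q_1}{\Op_h(a)u_\sigma}\to-i\int_{I_1}\theta\theta'a\,dx_1,\qquad\ip{q_1}{u_\sigma}\to-\frac i2 ,
\end{equation}
where $a$ is evaluated along that lift.

\subsection{Absorption along rays}

\begin{lemma}\label{l:absorb}
If $s=\Im\sigma>0$, then $\limsup_{h\to0}(1-2s\|v_\sigma\|^2)\le e^{-2s\ell}$.
\end{lemma}

\begin{proof}
Let $\mathcal O$ be the set of points of $\Sigma$ over $\{R''+1\le r\le R''+2\}$ whose backward half-line meets $B_{R''}$. It is a compact subset of the open set $\mathcal O'=\{r>R,\ Hr>0\}$. Choose a continuous $\Psi$ with values in $[-\ell_1,0]$, equal to $0$ on $\mathcal O$ and to $-\ell_1$ outside $\mathcal O'$. Apply Lemma~\ref{l:escape} on $B_{R''+2}$ with $w=-\chi^2$ and $Z_0=\{z_0\}$, where $z_0$ is the initial point of the lift of $I_1$.

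A ray from $z_0$ that ends in $\mathcal O'$ can be completed by two half-lines disjoint from $\supp\chi$. Such a ray therefore has $\int\chi^2dt>\ell_1$. Every other ray from $z_0$ ends where $\Psi=-\ell_1$. Thus $V(z_0)\le-\ell_1$. We obtain $\Theta$ with
\[
H\Theta<\chi^2,\qquad\Nv\Theta<0,\qquad\Theta\ge0\text{ on }\mathcal O,\qquad\Theta(z_0)\le-\ell .
\]
Since $\chi=0$ on $I_1$, we have $\Theta\le-\ell$ on the whole lift of $I_1$.

Take any subsequence along which $(u_\sigma,F_\sigma)$ has measures $\mu$ and $\mu^j$. Let $\psi$ be a smooth nonincreasing function of $r$, equal to $1$ on $B_{R''+1}$ and supported in $\{r<R''+2\}$. Put $G=e^{2s\Theta}$ and $a=\psi(G-1)$. By (O2), $\supp\mu\cap\supp d\psi\subset\mathcal O$, and on this set $(G-1)H\psi\le0$. Proposition~\ref{p:bdry}, applied to $-a$, gives
\[
2\Im\mu^j(a)\le\mu(Ha)\le2s\mu(\chi^2G).
\]
By \eqref{e:inject} and the identity $F_\sigma=q_1+\sigma\chi^2u_\sigma$, the left side equals
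\[
1-\int_{I_1}(\theta^2)'G\,dx_1+2s\mu(\chi^2G)-2s\mu(\chi^2).
\]
Hence $1-2s\mu(\chi^2)\le\int_{I_1}(\theta^2)'G\,dx_1\le e^{-2s\ell}$.
\end{proof}

\subsection{Recovering the Volterra operator}

The sesquilinear form
\[
Q(F,F')=-i\big(\ip{\mathcal RF}{F'}-\ip F{\mathcal RF'}\big)
\]
on $L^2_{\rm comp}$ is positive semidefinite. By \eqref{e:v} and \eqref{e:inject},
\[
Q(F_\sigma,F_\tau)=1+i(\sigma-\bar\tau)\ip{v_\sigma}{v_\tau}+o(1).
\]
Thus $\limsup Q(F_\sigma,F_\sigma)\le e^{-2\ell\Im\sigma}$. For $\Im\sigma>0$ this is Lemma~\ref{l:absorb}, and for $\sigma=0$ it is clear. Now let $\Im\tau>0$, and let $\Im\sigma>0$ or $\sigma=0$. The Cauchy--Schwarz inequality for $Q$ gives
\begin{equation}\label{e:gram}
\limsup_{h\to0}\Big|\ip{v_\sigma}{v_\tau}-\int_0^\infty e^{i\sigma t}\,\overline{e^{i\tau t}}\,dt\Big|\le\frac{e^{-\ell(\Im\sigma+\Im\tau)}}{|\sigma-\bar\tau|}.
\end{equation}

Let $c_1,c_2\in C_c^\infty((0,\ell))$, and choose $\ell'<\ell$ so that both are supported in $(0,\ell')$. Put $\hat c_j(\sigma)=(2\pi)^{-1}\int c_j(t)e^{-i\sigma t}dt$. For $s\ge1$, on the line $\Im\sigma=s$,
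\[
|\hat c_j(\sigma)|\le C_N\jp\sigma^{-N}e^{\ell's},\qquad c_j(t)=\int_{\Im\sigma=s}\hat c_j(\sigma)e^{i\sigma t}\,d\sigma .
\]
Define $f_j=\int_{\Im\sigma=s}\hat c_j(\sigma)v_\sigma\,d\sigma$. The polynomial bound in \eqref{e:v} allows us to integrate \eqref{e:gram}, by Fatou's lemma. For $\Im\sigma=s$ and for $\sigma=0$ we obtain
\begin{equation}\label{e:pair}
\limsup_{h\to0}\Big|\ip{v_\sigma}{f_j}-\int_0^\infty e^{i\sigma t}\,\overline{c_j(t)}\,dt\Big|\le Ce^{-\ell\Im\sigma}e^{-(\ell-\ell')s},
\end{equation}
with $C$ independent of $\sigma$ and $s$. A second integration gives
\[
\limsup_{h\to0}\big|\|f_j\|^2-\|c_j\|^2\big|\le Ce^{-2(\ell-\ell')s}.
\]
Next, by \eqref{e:v},
\[
Tf_1=\int_{\Im\sigma=s}\frac{\hat c_1(\sigma)}\sigma v_\sigma\,d\sigma-\Big(\int_{\Im\sigma=s}\frac{\hat c_1(\sigma)}\sigma\,d\sigma\Big)v_0 .
\]
The scalar in parentheses does not depend on $s$, by Cauchy's theorem. Let $\mathcal Vc(t)=\int_0^tc$ be the Volterra operator. Since $(e^{i\sigma t}-1)/\sigma=i\int_0^te^{i\sigma t'}dt'$, \eqref{e:pair} implies
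\[
\limsup_{h\to0}\big|\ip{Tf_1}{f_2}-i\ip{\mathcal Vc_1}{c_2}\big|\le Ce^{-(\ell-\ell')s}.
\]
Letting $s\to\infty$, we conclude that
\[
|\ip{\mathcal Vc_1}{c_2}|\le\|c_1\|\|c_2\|\liminf_{h\to0}\|T\| .
\]
Finally let $c_1$ and $c_2$ approach $\cos(\pi t/2\ell)$ and $\sin(\pi t/2\ell)$ in $L^2(0,\ell)$. This gives $\liminf\|T\|\ge2\ell/\pi$ and completes the proof of Theorem~\ref{t:main}.

\begin{proof}[Proof of Corollary~\ref{c:ball}]
The assertion about \cite{GSW} is Lemma~\ref{l:MS}. The norm $\|\chi R(k)\chi\|$ is monotone in $|\chi|$. Choose continuous cutoffs with
\[
1_{B_{R-\delta}}\le\chi_1\le1_{B_R}\le\chi_2\le1_{B_{R+\delta}}.
\]
By \eqref{e:limit}, all limit points of $k\|1_{B_R}R(k)1_{B_R}\|$ lie in $[L_{R-\delta}/\pi,L_{R+\delta}/\pi]$. A ray meets the Euclidean shell $B_{R+\delta}\setminus B_{R-\delta}$ in at most two segments, each of length $O(\sqrt\delta)$. So $L_{R+\delta}-L_{R-\delta}=O(\sqrt\delta)$, and we may let $\delta\to0$.
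\end{proof}

\section{A metric for which the upper bound is not attained}

Fix $0<\alpha<1$ and put $d=1+\alpha$. Let $\psi\in C_c^\infty(\R^2;[0,1])$ equal $1$ on $[-2,2]^2$. With $z=(x,y)$, set
\[
g=\nu\,(dx^2+dy^2),\qquad\nu=1+\psi(z)W(y),\qquad W(y)=c_0|y|^d .
\]
This metric is $C^{1,\alpha}$. On $\Sigma$ we have $H(z\cdot\xi)=1+z\cdot\nabla\nu/(2\nu)$, which is at least $1/2$ if $c_0>0$ is small. The metric is then nontrapping. The axis $y=0$ is a ray, and we show that waves cannot concentrate on it. Fix $\beta$ with $\alpha<\beta<d/2$, which is possible because $\alpha<1$, and put $\kappa=\beta-\alpha$.

\begin{lemma}\label{l:1d}
Let $v\in H^2(\R)$ be supported in $[-2,2]$, let $E\le1$, and suppose that $(-h^2\partial_y^2-W-E)v=hf$. For $0<\delta<1$ and $h\le h_0(\delta)$,
\[
\int_{|y|<\delta}|v|^2\le C\delta^{\kappa/4}(\|f\|^2+\|v\|^2),
\]
with $C$ and $h_0$ independent of $E$, and $C$ independent of $\delta$.
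\end{lemma}

\begin{proof}
Put $Q=E+W$ and normalize $\|f\|^2+\|v\|^2=1$. For real multipliers $m$ and $q$, integration by parts gives
\begin{align}
\int m'(|hv'|^2+Q|v|^2)+mW'|v|^2&=2\Re\int m\,hv'\bar f,\label{e:A}\\
\int q(|hv'|^2-Q|v|^2)&=\frac{h^2}2\int q''|v|^2+h\Re\int qf\bar v.\label{e:B}
\end{align}
Taking $q=1$ shows that $\|hv'\|\le C$. Taking $m=\max(-\delta,\min(y,\delta))$ then gives $E\int_{|y|<\delta}|v|^2\le C\delta$. This settles the case $E\ge\delta^{1/2}$.

For the other case put $E_+=\max(E,0)$ and
\[
\lambda=A\max\big(E_+^{1/d},h^{2/(d+2)}\big),
\]
where $A\ge1$ is a large constant. Choose a smooth odd function $m_0$ that equals $s$ on $[0,2]$, is nondecreasing on $[0,3]$, is constant near $3$, satisfies $-\beta m_0\le sm_0'\le0$ on $[3,\infty)$, and is a positive multiple of $s^{-\beta}$ for large $s$. Let $m(y)=\lambda^{-\beta}m_0(y/\lambda)$. Write $m'=q_+-q_-$, where $q_\pm$ are the positive and negative parts of $m'$; both are smooth.

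Since $2\beta<d$ and $h^2\le\lambda^{d+2}\le C$, each of the functions $m^2Q$, $h^2|(m^2)''|$, $hm^2$ and $hq_\pm$ is bounded above on $[-2,2]$ by a constant depending on $A$ but not on $E$ or $h$. By \eqref{e:B} with $q=m^2$, the right side of \eqref{e:A} is then bounded.

Now use \eqref{e:B} with $q=q_-$ to eliminate $q_-|hv'|^2$ from \eqref{e:A}. Use it with $q=q_+$ to eliminate either $q_+Q|v|^2$ or $q_+|hv'|^2$. The result is
\[
2\max\Big(\int q_+|hv'|^2,\int q_+Q|v|^2\Big)+\int\Big(mW'-2q_-Q-\frac{h^2}2|m'''|\Big)|v|^2\le C .
\]
For $|y|\le\lambda$ the weight in the last integral is nonnegative. For $|y|\ge\lambda$ we have $|m|\asymp|y|^{-\beta}$, $q_-\le\beta|m|/|y|$ and $|m'''|\le C|y|^{-\beta-3}$, with constants independent of $A$. We also have $E_+\le A^{-d}|y|^d$ and $h^2y^{-2}\le A^{-d-2}|y|^d$. For large $A$ the weight there is consequently at least
\[
\frac{|m|}{|y|}\big((d-2\beta)W-2\beta E_+-Ch^2y^{-2}\big)\ge c|y|^{-\kappa}.
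\]
Thus $\int_{|y|\ge\lambda}|y|^{-\kappa}|v|^2\le C$.

On $|y|\le2\lambda$ we have $q_+=\lambda^{-\beta-1}$. If $\lambda=AE_+^{1/d}$, the bound on $\int q_+Q|v|^2$ gives $\int_{|y|\le\lambda}|v|^2\le C\lambda^\kappa$. Otherwise $\lambda=Ah^{2/(d+2)}$, and the bound on $\int q_+|hv'|^2$ gives $\lambda^2\int_{|y|\le2\lambda}|v'|^2\le C\lambda^\kappa$. The same conclusion then follows from the Poincar\'e inequality
\[
\int_{|y|\le\lambda}|v|^2\le C\lambda^2\int_{|y|\le2\lambda}|v'|^2+C\int_{\lambda\le|y|\le2\lambda}|v|^2 .
\]
Altogether $\int_{|y|<\delta}|v|^2\le C(\delta+\lambda)^\kappa$. For $E\le\delta^{1/2}$ and small $h$ we have $\lambda\le A\delta^{1/4}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:example}]
Let $\chi_\delta\in C_c^\infty((-1,1)\times(-\delta,\delta);[0,1])$ equal $1$ on $[-\frac12,\frac12]\times\{0\}$. Then $\ell_+(\chi_\delta)\ge1$.

Let $u=\mathcal R\chi_\delta f$ with $\|f\|=1$, and let $\theta\in C_c^\infty((-2,2)^2)$ equal $1$ on $[-1,1]^2$. By \eqref{e:NT}, with constants independent of $\delta$,
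\[
\|\theta u\|\le C,\qquad\big\|(-h^2\partial_x^2-h^2\partial_y^2-1-W)(\theta u)\big\|\le Ch .
\]
Take the Fourier transform in $x$, with dual variable $\xi$. Apply Lemma~\ref{l:1d} with $E=1-h^2\xi^2$ and integrate in $\xi$. For small $h$ this gives $\|\chi_\delta u\|^2\le C\delta^{\kappa/4}$. Hence $\limsup_{k\to\infty}k\|\chi_\delta R(k)\chi_\delta\|\le C\delta^{\kappa/8}$.
\end{proof}

\end{document}
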